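\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Exp}[Def]{Example}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Ques}[Def]{Question}
\newtheorem{Con}[Def]{Construction}
\newtheorem*{Ques*}{Question}
\newtheorem*{Theo*}{Theorem}
\newtheorem*{Cor*}{Corollary}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}

\title[Line bundles on toric threefolds]{Toric threefolds without full exceptional collections of line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
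\subjclass{14F08, 14M25, 18G80}

\begin{document}

\begin{abstract}
We construct a smooth projective toric threefold of Picard rank $6$ which has no full exceptional collection of line bundles, strong or not. Such collections exist on all smooth projective toric surfaces, and the explicit counterexamples of Efimov have dimension at least $419$. We also give a sequence of toric threefolds for which the maximal length of an exceptional collection of line bundles is asymptotic to $\frac34$ of the rank of the Grothendieck group. The examples are towers of blow-ups along invariant curves. We show that every exceptional collection of line bundles descends through such a tower, and bound its length by following the degrees of its members on the centres of the blow-ups.
\end{abstract}

\maketitle

\section*{Introduction}
By a theorem of Beilinson \cite{Beilinson}, the line bundles $\cO, \ldots, \cO(d)$ form a full strong exceptional collection on $\PP^d$. King \cite{King} conjectured that every smooth projective toric variety has a full strong exceptional collection of line bundles. This holds in many cases, among them varieties with a splitting fan \cite{CMR}, toric Fano threefolds \cite{BT, Uehara} and toric Fano fourfolds \cite{PN}. However, Hille and Perling \cite{HP06} found a toric surface for which it fails, and further counterexamples were given by Micha{\l}ek \cite{Michalek}.

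The conjecture can be weakened in two natural ways. If arbitrary complexes are allowed and strongness is dropped, it becomes a theorem of Kawamata \cite{Kawamata}. If we keep the line bundles and only drop strongness, it is true for all toric surfaces \cite{Hille, HP11}. This second version was disproved by Efimov \cite{Efimov}. Let us write $\ell(X)$ for the maximal length of an exceptional collection of line bundles on $X$. Efimov showed that for every $c > \frac34$ there are toric Fano varieties $X$ of Picard rank $3$ with $\ell(X) < c \cdot \rk K_0(X)$. His estimates need fans in which many rays define the same divisor class, and the smallest of his explicit examples has dimension $419$. We are not aware of earlier examples in low dimension, which leaves the following problem.

\begin{Ques*}
For which $d$ does every smooth projective toric variety of dimension $d$ have a full exceptional collection of line bundles?
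\end{Ques*}

We answer this question by giving a small counterexample in dimension $3$.

\begin{Theo*}[= Theorem \ref{Theo: Small example}]
There is a smooth projective toric threefold $X$ with rays
\[ (0,0,1), \quad (-1,4,-1), \quad (0,-1,0), \quad (1,0,0), \quad (i,1,0) \text{ for } 0 \leq i \leq 4, \]
such that $\ell(X) = 13$ and $\rk K_0(X) = 14$. In particular, $X$ has no full exceptional collection of line bundles.
\end{Theo*}

This threefold is obtained from the $\PP^1$-bundle $\PP(\cO \oplus \cO(4))$ over $\PP^2$ by blowing up four invariant curves, one after another. With a different choice of curves, a fixed proportion of the Grothendieck group is out of reach, and we can compute this proportion exactly.

\begin{Theo*}[= Theorem \ref{Theo: Asymptotics}]
There are smooth projective toric threefolds $X_n$, for $n \geq 2$, with $\rk K_0(X_n) = 2n+6$ and
\[ \tfrac32 n + 5 \leq \ell(X_n) \leq \tfrac32 n + 39. \]
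\end{Theo*}

Thus Efimov's constant $\frac34$ already occurs in dimension $3$, although our varieties are not Fano and have growing Picard rank. Both results pass to products with projective spaces.

\begin{Cor*}[= Corollary \ref{Cor: All dimensions}]
Let $d \geq 1$. Every smooth projective toric variety of dimension $d$ has a full exceptional collection of line bundles if and only if $d \leq 2$. For all $d \geq 3$ and $c > \frac34$, there are infinitely many smooth projective toric varieties $X$ of dimension $d$ with $\ell(X) < c \cdot \rk K_0(X)$.
\end{Cor*}

We record a collection by the cyclic sequence of differences of consecutive members. For surfaces, these sequences are the toric systems of Hille and Perling \cite{HP11}, who also introduced the operation of augmenting them along a blow-up. Augmentation along the blow-up of a point in higher dimension was studied by Liu, Yang and Yu \cite{LYY}. Our main tool is a converse for blow-ups of curves. We choose the curves so that their normal bundles are far from balanced, and show that this forces \emph{every} exceptional collection of line bundles to come from the previous stage, by inserting at most two new members. The rank of $K_0$ grows by $2$ with each blow-up, so a full collection has to gain two members every time. Each such gain uses up a pair of consecutive members whose degrees on the centre are almost equal, and the theorems follow by counting these pairs.

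The obstruction is specific to line bundles. All of our varieties have full exceptional collections of sheaves by Orlov's formula \cite{Orlov}, and they have tilting bundles by a recent theorem of Bakhtary \cite[Theorem 1.1]{Bakhtary}.

\subsection*{Outline}
Section \ref{Sec: Setup} introduces exceptional cycles and the towers of threefolds on which we work. In Section \ref{Sec: Blowing down}, we determine how vanishing of cohomology behaves along a tower in Proposition \ref{Pro: Key}, and turn this into combinatorial rules for cycles in Propositions \ref{Pro: Descent} and \ref{Pro: Double}. The rest of the paper uses only these rules. The example of Picard rank $6$ is treated in Section \ref{Sec: Small}, and the asymptotic result in Section \ref{Sec: Fibonacci}. We pass to higher dimensions in Section \ref{Sec: Higher}.

\subsection*{Notation}
The following conventions are in force in all sections.
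\begin{enumerate}
\item Varieties are defined over an algebraically closed field.
\item Picard groups are written additively, and $K_X$ is the canonical class.
\item For a ray generator $v$ of a fan, $D_v$ is the corresponding invariant divisor. Our reference for toric geometry is \cite{CLS}.
\item We denote by $e_1^\ast, e_2^\ast$ the coordinate functions on $\ZZ^2$.
\item We write $\varphi = \frac12(1+\sqrt5)$, so that $\varphi^2 = \varphi + 1$.
\end{enumerate}

\section{Setup}\label{Sec: Setup}
In this section, we rephrase the problem in terms of cycles of divisor classes, and describe our threefolds and their Picard groups.

\subsection{Exceptional cycles}
Let $X$ be a smooth projective toric variety. We use the terminology of \cite{ABKW}.

\begin{Def}
A class $D \in \Pic X$ is \emph{immaculate} if $H^p(X, \cO(D)) = 0$ for all $p$.
\end{Def}

The class $0$ is not immaculate. By Serre duality, $D$ is immaculate if and only if $K_X - D$ is. Every line bundle on $X$ is exceptional, so a sequence $L_1, \ldots, L_N \in \Pic X$ is an exceptional collection precisely when $L_i - L_j$ is immaculate for all $i<j$. If the collection is full, then $N = \rk K_0(X)$, which is the number of maximal cones in the fan of $X$.

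The next definition follows the definition of toric systems in \cite{HP11}, up to sign.

\begin{Def}
A \emph{cycle} on $X$ is a finite cyclically ordered set $\cC$, whose elements are called \emph{steps}, together with a class $D(s) \in \Pic X$ for every step $s$. For $S \subseteq \cC$ we put $D(S) = \sum_{s \in S} D(s)$. An \emph{interval} is a nonempty proper subset of $\cC$ consisting of consecutive steps. The cycle is \emph{exceptional} if $D(\cC) = K_X$ and $D(S)$ is immaculate for every interval $S$.
\end{Def}

\begin{Pro}
The number $\ell(X)$ is the maximal number of steps in an exceptional cycle on $X$.
\end{Pro}

\begin{proof}
To a sequence $L_1, \ldots, L_N$ we assign the cycle with classes
\[ L_1 - L_2, \; \ldots, \; L_{N-1} - L_N, \; L_N - L_1 + K_X. \]
Every cycle with total class $K_X$ arises in this way. The intervals avoiding the last step have the classes $L_i - L_j$ for $i<j$. The other intervals are their complements and have the classes $K_X - (L_i - L_j)$. Hence the cycle is exceptional if and only if the sequence is.
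\end{proof}

Note that reversing the cyclic order preserves exceptionality.

\subsection{Towers of threefolds}
We fix the vectors
\[ x = (1,0), \quad y = (0,1), \quad z = (0,-1), \quad w = (-1,4) \]
in $\ZZ^2$. We identify $\ZZ^2$ with $\ZZ^2 \times \{0\} \subseteq \ZZ^3$, and put $w_+ = (0,0,1)$ and $w_- = (-1,4,-1)$, so that $w_+ + w_- = w$.

\begin{Con}\label{Con: Tower}
Start with the basis $(x_0, y_0) = (x,y)$ of $\ZZ^2$. For $t \geq 1$, put $r_t = x_{t-1} + y_{t-1}$ and choose
\[ (x_t, y_t) = (x_{t-1}, r_t) \quad \text{or} \quad (x_t, y_t) = (r_t, y_{t-1}). \]
For $t=1$ we always make the first choice. Let $P_t = \{ y, r_1, \ldots, r_t, x, z\}$, ordered clockwise from $y$ to $z$. Note that $x_t$ and $y_t$ are consecutive in $P_t$. We define $X_t$ as the toric threefold with maximal cones
\[ \langle y, w_+, w_- \rangle, \quad \langle z, w_+, w_- \rangle, \quad \langle v, v', w_\pm \rangle \text{ for consecutive } v, v' \in P_t. \]
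We denote by $C_t \simeq \PP^1$ the invariant curve in $X_t$ given by the cone $\langle x_t, y_t \rangle$, and call the sequence $(X_t)_{t \geq 0}$ a \emph{tower}.
\end{Con}

The variety $X_0$ is the bundle $\PP(\cO \oplus \cO(4))$ over $\PP^2$. For $t \geq 1$, the natural map $\pi_t \colon X_t \to X_{t-1}$ is the blow-up of $C_{t-1}$, with exceptional divisor $E_t = D_{r_t}$. Hence $X_t$ is smooth and projective. It has Picard rank $t+2$, and
\[ \rk K_0(X_t) = 2t+6, \qquad K_{X_t} = \pi_t^\ast K_{X_{t-1}} + E_t. \]

Since $D_{w_+}$ and $D_{w_-}$ are linearly equivalent, every class in $\Pic X_t$ can be written as
\[ D = u(w) D_{w_+} + \sum_{v \in P_t} u(v) D_v \]
for a function $u \colon P_t \cup \{w\} \to \ZZ$, which we call a \emph{representative} of $D$. Two functions represent the same class if and only if they differ by a linear function $\ZZ^2 \to \ZZ$.

\begin{Def}
The \emph{degree} of $D \in \Pic X_t$ is $\deg D = D \cdot C_t$. For $t \geq 1$, we write $D = \pi_t^\ast D' + a E_t$, and call $D' \in \Pic X_{t-1}$ the \emph{projection} and $a \in \ZZ$ the \emph{coefficient} of $D$. We put $c_t = \deg E_t$.
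\end{Def}

If $u$ represents $D$, then its restriction to $P_{t-1} \cup \{w\}$ represents $D'$, and we have $a = u(r_t) - u(x_{t-1}) - u(y_{t-1})$. If $u$ is the representative vanishing at $x_t$ and $y_t$, then $\deg D = u(w)$. It follows that pullback preserves degrees, and therefore
\begin{equation}\label{Eq: Degree}
\deg D = \deg D' + a c_t.
\end{equation}

\begin{Lem}\label{Lem: Twist}
Write $-w = \alpha_t x_t + \beta_t y_t$. Then $\alpha_t \geq 1$ and $\beta_t \leq -4$. For $t \geq 1$, the number $c_t$ is the coefficient of $r_t$ in this expression, and $|c_t| \geq 4$.
\end{Lem}

\begin{proof}
We have $(\alpha_0, \beta_0) = (1,-4)$ and $(\alpha_1, \beta_1) = (5,-4)$. The two choices in Construction \ref{Con: Tower} replace $(\alpha, \beta)$ by $(\alpha - \beta, \beta)$ and by $(\alpha, \beta - \alpha)$, so $\alpha_t$ never decreases and $\beta_t$ never increases. Let $\mu$ be the linear function which is $1$ on $r_t$ and $0$ on the other member of $\{x_t, y_t\}$. Subtracting $\mu$ from the indicator function of $r_t$ gives the representative of $E_t$ vanishing at $x_t$ and $y_t$. Hence $c_t = \mu(-w)$.
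\end{proof}

We need only one consequence of the toric description of cohomology.

\begin{Lem}\label{Lem: Signs}
Let $u$ be any representative of an immaculate class on $X_t$.
\begin{enumerate}
\item If $u(w) \geq 0$, then the $v \in P_t$ with $u(v) < 0$ form a nonempty set of consecutive elements.
\item If $u(w) \leq -2$, then the $v \in P_t$ with $u(v) \geq 0$ form a nonempty set of consecutive elements.
\end{enumerate}
\end{Lem}

\begin{proof}
For an invariant divisor $\sum_v b_v D_v$, the weight $0$ part of the $p$-th cohomology group is the reduced cohomology $\tilde H^{p-1}$ of the simplicial complex formed by the cones all of whose rays satisfy $b_v < 0$, see \cite[Theorem 9.1.3]{CLS}. In case (1), this complex is an induced subgraph of the path $P_t$. It has no reduced cohomology only if it is nonempty and connected. For (2), we apply (1) to the Serre dual class, which is represented by the function with values $-1-u(v)$ on $P_t$ and $-2-u(w)$ at $w$.
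\end{proof}

\subsection{The bottom of a tower}
We write $[h,f]$ for the class $h D_{w_+} + f D_z$ on $X_0$. It has degree $h$, and $K_{X_0} = [1,-2]$. The following is a very special case of the classification in Picard rank $2$ by Altmann and Witt \cite{AW}, and we include the short proof.

\begin{Lem}\label{Lem: Bottom}
A class $[h,f]$ with $f \geq 0$ is immaculate if and only if $f = 0$ and $h \in \{-1,-2\}$. An exceptional cycle on $X_0$ has at most $6$ steps. Those with $6$ steps are precisely the cycles $(H_1, H_2, J, H_3, H_4, J')$ with
\[ D(H_i) = [-1,0], \quad D(J) = [j,-1], \quad D(J') = [5-j,-1] \]
for some $j \in \ZZ$.
\end{Lem}

\begin{proof}
The derived direct image of $[h,f]$ on $\PP^2$ is $\bigoplus_{i=0}^f \cO(h+4i)$ for $f \geq 0$, and it is zero for $f=-1$. This gives the first claim and shows that all classes $[h,-1]$ are immaculate. In an exceptional cycle, all steps therefore have $f \leq 0$, and these numbers add up to $-2$. So one or two steps have $f \neq 0$. A run of steps with $f=0$ has degree at least $-2$, and each of its steps has degree at most $-1$, so it contains at most two steps. The bound and the shape of the cycles with $6$ steps follow. Conversely, in the displayed cycles every interval either has $f=-1$, or it or its complement has class $[-1,0]$ or $[-2,0]$.
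\end{proof}

\section{Blowing down cycles}\label{Sec: Blowing down}
In this section, we fix an arbitrary tower and show that exceptional cycles descend along it.

\subsection{Immaculate classes}
In general, a blow-up creates new immaculate classes whenever the cohomology of a line bundle agrees with that of its restriction to a thickening of the centre. The point of our construction is that this happens only in the obvious cases.

\begin{Pro}\label{Pro: Key}
Let $t \geq 1$, and let $D \in \Pic X_t$ have projection $D'$ and coefficient $a$.
\begin{enumerate}
\item If $a \in \{0,1\}$, then $D$ is immaculate if and only if $D'$ is.
\item If $a < 0$, then $D$ is immaculate if and only if $a=-1$ and either $D' = 0$, or $D'$ is immaculate of degree $-1$.
\end{enumerate}
\end{Pro}

\begin{proof}
The derived direct image of $\cO(aE_t)$ under $\pi_t$ is $\cO$ for $a \in \{0,1\}$, which proves (1). For $a=-1$ it is the ideal sheaf of $C_{t-1}$. In this case, $D$ is therefore immaculate if and only if the restriction map
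\begin{equation}\label{Eq: Restriction}
H^\ast(X_{t-1}, \cO(D')) \to H^\ast(C_{t-1}, \cO(\deg D'))
\end{equation}
is an isomorphism. This shows that the conditions in (2) are sufficient.

Now let $D$ be immaculate with $a<0$. For every $i<t$, the ray $r_t$ lies strictly between $x_i$ and $y_i$ in $P_t$. So Lemma \ref{Lem: Signs} has the following consequence.
\begin{enumerate}
\item[$(\ast)$] Let $u'$ represent $D$, and suppose that $u'(r_t) < 0$ and $u'(x_i), u'(y_i) \geq 0$ for some $i<t$. Then $u'(w) \geq -1$. If $u'(w) \geq 0$, then $u'$ is negative only at rays strictly between $x_i$ and $y_i$.
\end{enumerate}
Moreover, no representative of $D$ is nonnegative everywhere. We denote by $(\xi_i, \eta_i)$ the basis dual to $(x_i, y_i)$, so that $\xi_i(w) = -\alpha_i$ and $\eta_i(w) = -\beta_i$. Note that $e_1^\ast$ is nonnegative on $P_t$, positive on $P_t \setminus \{y,z\}$, and takes the value $-1$ at $w$.

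Let $u$ be the representative of $D$ vanishing at $x_{t-1}$ and $y_{t-1}$. Then $u(r_t) = a$ and $u(w) = \deg D'$. Consider
\[ u_1 = u + (-a-1) \xi_{t-1}, \qquad u_2 = u + (-a-1) \eta_{t-1}. \]
Both functions take the value $-1$ at $r_t$ and are nonnegative at $x_{t-1}$ and $y_{t-1}$. By $(\ast)$, their values at $w$ are at least $-1$. If one of them had value at least $1$ at $w$, then by $(\ast)$ it would be negative only at $r_t$, and adding $e_1^\ast$ would give a nonnegative representative. Hence $u_1(w), u_2(w) \in \{-1,0\}$. On the other hand,
\[ u_2(w) - u_1(w) = (-a-1)(\alpha_{t-1} - \beta_{t-1}) \]
and $\alpha_{t-1} - \beta_{t-1} \geq 5$. We conclude that $a=-1$ and $\deg D' \in \{-1,0\}$. If $\deg D' = -1$, the target of \eqref{Eq: Restriction} vanishes, so $D'$ is immaculate.

It remains to show that $u(w) = \deg D' = 0$ implies $D'=0$. By $(\ast)$, the function $u$ is nonnegative away from $r_t$. Suppose that $u(v) \geq 1$ for some $v \in P_{t-1}$. There are three cases.

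If $v = z$, then $u + e_2^\ast$ is nonnegative everywhere, which is impossible.

If $v = y_i$ with $i<t$, then $u - \eta_i$ satisfies the assumptions of $(\ast)$, but its value at $w$ is $\beta_i \leq -4$. This is a contradiction.

If $v = x_i$ with $i<t$, then $v \neq x_{t-1}$ and so $t \geq 2$. As $x_0 = x_1$, we may assume $i \geq 1$, and then $y_i \neq y$. The function $u - \xi_i$ satisfies the assumptions of $(\ast)$ and has value $\alpha_i \geq 1$ at $w$. So it is negative only at rays strictly between $x_i$ and $y_i$. The linear function $e_1^\ast - \xi_i$ is nonnegative at $x_i$ and positive at $y_i$, hence it is at least $1$ at these rays. Since $u \geq -1$, it follows that $u - \xi_i + e_1^\ast$ is nonnegative everywhere, which is again impossible.

Thus $u$ vanishes on $P_{t-1} \cup \{w\}$, and $D'=0$.
\end{proof}

\begin{Cor}\label{Cor: No orthogonal}
There is no class $D \in \Pic X_t$ such that $D$ and $-D$ are both immaculate.
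\end{Cor}

\begin{proof}
For $t=0$ this follows from Lemma \ref{Lem: Bottom}. Let $t \geq 1$ and suppose that $D$ is such a class. Changing its sign if necessary, we may assume that its coefficient is at most $0$, and hence lies in $\{-1,0\}$. Then $-D'$ is immaculate by Proposition \ref{Pro: Key}(1). In particular $D' \neq 0$, so $D'$ is immaculate as well, and we conclude by induction.
\end{proof}

\subsection{The history of a cycle}
For a set $S$ of steps in a cycle on $X_t$, we write $D'(S)$ and $a(S)$ for the projection and the coefficient of $D(S)$.

\begin{Pro}\label{Pro: Descent}
Let $\cC$ be an exceptional cycle on $X_t$, where $t \geq 1$. Call a step $s$ \emph{new} if $D'(s)=0$.
\begin{enumerate}
\item We have $a(\cC) = 1$, and $-1 \leq a(S) \leq 2$ for every interval $S$. New steps have coefficient $-1$.
\item An interval $S$ with $a(S) = -1$ consists of a single new step, or satisfies $\deg D'(S) = -1$.
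\item The projections of the steps which are not new form an exceptional cycle on $X_{t-1}$.
\end{enumerate}
\end{Pro}

\begin{proof}
The class $K_{X_t}$ has coefficient $1$. Applying Proposition \ref{Pro: Key} to an interval $S$ and to its complement, we obtain $-1 \leq a(S) \leq 2$. We also see that $D'(S)$ is immaculate, except possibly when $a(S) = -1$ and $D'(S) = 0$, or when the complement of $S$ has these two properties. This proves (1).

We claim that an interval with $a(S) = -1$ and $D'(S) = 0$ has only one step. Otherwise, split it into two intervals. Their coefficients are $0$ and $-1$ in some order. The one with coefficient $0$ has an immaculate, hence nonzero, projection. The other one has the opposite projection, which is then immaculate as well. This contradicts Corollary \ref{Cor: No orthogonal}.

Now (2) follows from Proposition \ref{Pro: Key}. The claim also shows that $D'(S)$ is immaculate whenever both $S$ and its complement contain a step which is not new, and this is (3).
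\end{proof}

We iterate this, and keep all stages on the same set of steps.

\begin{Def}
Let $\cC$ be an exceptional cycle on $X_n$, let $S \subseteq \cC$ and $0 \leq t \leq n$. We denote by $D_t(S) \in \Pic X_t$ the iterated projection of $D(S)$, by $d_t(S)$ its degree and, for $t \geq 1$, by $a_t(S)$ its coefficient.
\begin{enumerate}
\item We put $\cC_t = \{ s \in \cC \mid D_t(s) \neq 0 \}$. The steps in $\cC_0$ are \emph{original}, and those in $\cC_t \setminus \cC_{t-1}$ are \emph{born at time $t$}.
\item The set $S$ is \emph{$t$-small} if $|d_t(S)| \leq 1$.
\end{enumerate}
\end{Def}

Then $\cC_0 \subseteq \cdots \subseteq \cC_n = \cC$, and $\cC_t$ is an exceptional cycle on $X_t$. The functions $a_t$ and $d_t$ are additive and vanish on steps which are not yet born. By \eqref{Eq: Degree}, they are related by
\[ d_t(S) = d_{t-1}(S) + a_t(S) c_t. \]
For an interval $S$ of $\cC$, the set $S \cap \cC_t$ is empty, all of $\cC_t$, or an interval of $\cC_t$. So we always have $-1 \leq a_t(S) \leq 2$.

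\begin{Lem}\label{Lem: Negative}
Let $S$ be an interval of $\cC$ with $a_t(S) < 0$. Then all steps of $S$ are $(t-1)$-small, and at least one of them is not $t$-small.
\end{Lem}

\begin{proof}
We may replace $S$ by the interval $S \cap \cC_t$ of $\cC_t$. By Proposition \ref{Pro: Descent}, every interval with $a_t = -1$ has $d_{t-1} \in \{0,-1\}$. This gives the first claim if $S$ is a single step. Otherwise $d_{t-1}(S) = -1$. If we split $S$ into two intervals, one of them has $a_t = -1$, so both have $d_{t-1} \in \{0,-1\}$. Thus $d_{t-1} \in \{0,-1\}$ on all initial segments of $S$, and the first claim follows. Finally, some step of $S$ has $a_t = -1$, and it is not $t$-small because $|c_t| \geq 4$.
\end{proof}

In particular, a step which is not $(t-1)$-small has $a_t \geq 0$. We now describe the times at which a cycle keeps pace with the Grothendieck group.

\begin{Pro}\label{Pro: Double}
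At most two steps are born at any time $t$. If two steps $f$ and $f'$ are born at time $t$, then after possibly exchanging them, the cycle $\cC_t$ reads $(f, I, f', O)$ for intervals $I$ and $O$ with the following properties.
\begin{enumerate}
\item We have $d_{t-1}(I) = -1$ and $a_t(I) = 1$. Every nonempty proper initial segment $Q$ of $I$ satisfies $d_{t-1}(Q) \in \{0,-1\}$ and $a_t(Q) = 1 + d_{t-1}(Q)$.
\item The first and the last step of $O$ have $a_t > 0$, and all its other steps have $a_t = 0$.
\end{enumerate}
\end{Pro}

\begin{proof}
We work in $\cC_t$ and abbreviate $a = a_t$ and $d = d_{t-1}$. Suppose that $m \geq 2$ steps are born. They separate $m$ arcs, possibly empty, whose coefficients add up to $m+1$. An arc together with the two adjacent new steps has coefficient at least $-1$, so every arc has coefficient at least $1$. Hence all arcs are nonempty, one has coefficient $2$, and the others have coefficient $1$. Applying Proposition \ref{Pro: Descent}(2) to an arc of coefficient $1$ together with its two neighbours, we see that this arc has $d=-1$. If $m \geq 3$, two such arcs and the three adjacent new steps form an interval with $a=-1$ and $d=-2$, which is impossible. So $m=2$. Let $I$ be the arc of coefficient $1$, and $O$ the other one.

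Split $I$ into an initial segment $Q$ and a final segment $Q'$, both nonempty. The coefficients of $\{f\} \cup Q$ and $Q' \cup \{f'\}$ add up to $-1$, so one of them is $-1$ and the other is $0$. In the first case $a(Q) = 0$ and $d(Q) = -1$. In the second case $a(Q) = 1$ and $d(Q') = -1$, so $d(Q) = 0$. This proves (1).

Let $Q$ be a nonempty proper initial segment of $O$. If $a(Q) \leq 0$, then $\{f'\} \cup Q$ has $a=-1$, so $d(Q) = -1$. But then $\{f\} \cup I \cup \{f'\} \cup Q$ is an interval with $a=-1$ and $d=-2$. Hence $a(Q) \geq 1$, and the same holds for final segments by symmetry. Since $a(O)=2$, we get $a(Q) = 1$ for all $Q$, which proves (2).
\end{proof}

\begin{Def}
A time $t$ at which two steps are born is called \emph{double}. We then call $I$ the \emph{inner interval}, its steps \emph{inner}, and the first and the last step of $O$ \emph{outer} at time $t$.
\end{Def}

\begin{Rem}\label{Rem: Inner}
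We will use the following consequences of Proposition \ref{Pro: Double}(1), where degrees are taken at time $t-1$.
\begin{enumerate}
\item Every interval contained in $I$ is $(t-1)$-small. The nonzero degrees of the steps of $I$ alternate between $-1$ and $1$, beginning and ending with $-1$.
\item Some inner step has $a_t > 0$. We choose one, and say that it is \emph{spent} at time $t$.
\item The first and the last step of $I$ have $a_t \geq 0$. Such a step has $a_t = 1$ if its degree is $0$, or if it is the only step of $I$.
\end{enumerate}
\end{Rem}

\subsection{Constructing cycles}
The rules above are also sufficient. We only need the following three moves, of which the first is the analogue of augmentation from \cite{HP11}.

\begin{Con}\label{Con: Moves}
Take an exceptional cycle on $X_{t-1}$ with at least three steps. In each move we insert steps of class $-E_t$, add $E_t$ to the pullbacks of some old steps, and simply pull back the others.
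\begin{enumerate}
\item[(A)] Insert one step anywhere, and add $E_t$ to its two neighbours.
\item[(B)] Insert one step directly after a step $s$ of degree $-1$. Add $E_t$ to the step before $s$ and to the step after the inserted one.
\item[(C)] Let $I$ be an interval with at least two steps in its complement. Suppose that one end of $I$ has degree $-1$ and that all its other steps have degree $0$. Insert a step at each end of $I$. Add $E_t$ to the opposite end of $I$, which is its only step if $|I|=1$, and to the two old steps adjacent to $I$.
\end{enumerate}
\end{Con}

\begin{Lem}\label{Lem: Moves}
Each of these moves produces an exceptional cycle on $X_t$.
\end{Lem}

\begin{proof}
The coefficients add up to $1$, so the total class is $K_{X_t}$. By Serre duality it suffices to consider intervals $S$ of coefficient at most $1$. If the coefficient is $0$ or $1$, then both $S$ and its complement contain an old step, so $D'(S)$ is immaculate. An interval of negative coefficient has coefficient $-1$, and is one of the following: a single inserted step; the inserted step together with $s$ in (B); or, in (C), an inserted step extended into $I$ from the end of degree $-1$, or $I$ together with both inserted steps. In all cases but the first, $D'(S)$ is immaculate of degree $-1$. Now apply Proposition \ref{Pro: Key}.
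\end{proof}

\section{An example of Picard rank six}\label{Sec: Small}
In this section, we consider the tower in which $x_t = x$ for all $t$. Then $r_t = y_t = (t,1)$, and $c_t = -4$ for all $t \geq 1$ by Lemma \ref{Lem: Twist}. We begin with a cycle that keeps pace for as long as possible.

\begin{Exp}\label{Exp: Thirteen}
Take the cycle from Lemma \ref{Lem: Bottom} with $j=0$. We apply move (C) to $I = (H_2, J)$, then to $I = (H_2)$, and then to $I = (H_4)$. The table lists the degrees of the steps, with the next inner interval underlined.
\[
\begin{array}{c|l}
t & \text{degrees of the steps of } \cC_t \\ \hline
0 & -1,\ \underline{-1,\ 0},\ -1,\ -1,\ 5 \\
1 & -5,\ 4,\ \underline{-1},\ -4,\ 4,\ -5,\ -1,\ 5 \\
2 & -5,\ 0,\ 4,\ -5,\ 4,\ -8,\ 4,\ -5,\ \underline{-1},\ 5 \\
3 & -5,\ 0,\ 4,\ -5,\ 4,\ -8,\ 4,\ -9,\ 4,\ -5,\ 4,\ 1
\end{array}
\]
No step of degree $-1$ is left, but move (A) is still available. It gives an exceptional cycle with $13$ steps on $X_4$.
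\end{Exp}

We now show that no other sequence of choices does better. Suppose that $\cC$ is an exceptional cycle on $X_4$ with $14$ steps. By Lemma \ref{Lem: Bottom} and Proposition \ref{Pro: Double}, all four times are double and $\cC_0 = (H_1, H_2, J, H_3, H_4, J')$. We call $H_1, H_2$ \emph{partners}, and likewise $H_3, H_4$.

The degree of a step is constant modulo $4$. Furthermore, once a step has degree at most $-2$, all its later coefficients are nonnegative by Lemma \ref{Lem: Negative}. Its degree then stays at most $-2$, and it is never inner again. We call such a step \emph{dead}. A step of degree at most $1$ dies when it receives a positive coefficient.

\begin{Lem}\label{Lem: Partners}
Of two partners, at most one is ever inner.
\end{Lem}

\begin{proof}
Consider the first time at which one of them is inner or outer. Until then they are adjacent and both have degree $-1$. So they are not both inner at this time, by Remark \ref{Rem: Inner}(1), and hence one of them is outer. This step has not been inner before, and now it dies.
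\end{proof}

\begin{Lem}\label{Lem: Only originals}
Only original steps are ever inner.
\end{Lem}

\begin{proof}
Otherwise, let $t$ be the first time at which the inner interval contains a step that is not original. Such steps have degrees divisible by $4$, whereas the inner interval contains a step of degree $-1$. So it contains an original step $p$ adjacent to a step $e$ which is not original. Let $q$ be the next original step on the other side of $e$.

The step $e$ is born with degree $4$, and it is not inner before time $t$. Since it is $(t-1)$-small, it must have been outer at some time $t' < t$. At that time a step was born between $e$ and an adjacent inner step, which was original. As $e$ is still adjacent to $p$ at time $t$, this inner step was $q$. In particular, $e$ was adjacent to both $p$ and $q$ in $\cC_{t'-1}$. It follows that $p$ and $q$ were adjacent just before the birth of $e$. So at the time $t'' < t'$ of this birth, one of $p$ and $q$ was inner and the other was outer.

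Both $p$ and $q$ are inner after time $t''$, so by Lemma \ref{Lem: Partners} they are not partners. Hence one of them is some $H_i$, and the other is $J$ or $J'$. The neighbour of $H_i$ in the direction of its partner is either this partner or not original, so it is not inner before time $t$. Thus, whenever $H_i$ is inner before time $t$, it is an end of the inner interval. By Remark \ref{Rem: Inner}(3), all its coefficients before time $t$ are nonnegative, and its degree stays at most $-1$. At time $t''$, the step $H_i$ is either outer, or it is the only inner step. In both cases it dies. This contradicts the fact that it is inner later on.
\end{proof}

\begin{Theo}\label{Theo: Small example}
The threefold $X_4$ satisfies $\ell(X_4) = 13$ and $\rk K_0(X_4) = 14$. In particular, it has no full exceptional collection of line bundles.
\end{Theo}

\begin{proof}
In view of Example \ref{Exp: Thirteen}, we only have to rule out the cycle $\cC$ above. A spent step dies, so the four times give four different steps which are inner at some time. By Lemmas \ref{Lem: Partners} and \ref{Lem: Only originals}, both $J$ and $J'$ are among them. Their degrees are therefore congruent to $-1$, $0$ or $1$ modulo $4$, and their sum is congruent to $5$. After rotating the labels, we may assume that $J$ has degree $1$ and that $J'$ has degree $0$ whenever they are inner.

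By Remark \ref{Rem: Inner}(1), the step $J$ is not an end of an inner interval containing it. Its two neighbours in this interval are original, so they are $H_2$ and $H_3$. Similarly, $J'$ is not the only step of an inner interval containing it, so $H_4$ or $H_1$ is inner at some time. This contradicts Lemma \ref{Lem: Partners}.
\end{proof}

\section{The Fibonacci tower}\label{Sec: Fibonacci}
In the previous tower, a newly born step returns to degree $0$ after receiving a single positive coefficient. In this section, we choose the tower so that at least two are needed. We put $r_{-1} = y$ and $r_0 = x$, and let
\[ \{x_t, y_t\} = \{ r_{t-1}, r_t \}, \quad \text{so that} \quad r_t = r_{t-1} + r_{t-2}. \]

\subsection{Degrees and the golden ratio}
For $t \geq 0$, let $\mu_t$ be the linear function with $\mu_t(r_{t-1}) = 0$ and $\mu_t(r_t) = 1$. Then $\mu_0 = e_1^\ast$ and $\mu_1 = e_2^\ast$, and evaluating at $r_t$ and $r_{t+1}$ shows that $\mu_t = \mu_{t+1} + \mu_{t+2}$. By Lemma \ref{Lem: Twist} we have $c_t = \mu_t(-w)$. Hence
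\begin{equation}\label{Eq: Recursion}
c_t = c_{t+1} + c_{t+2},
\end{equation}
and the sequence $c_1, c_2, \ldots$ begins with $-4, 5, -9, 14$.

\begin{Lem}\label{Lem: Golden}
Let $(b_i)_{i \geq 4}$ be integers, almost all zero, with $|b_i| \leq 2$. The following are equivalent:
\[ \text{(1) } \Big| \sum b_i c_i \Big| \leq 2, \qquad \text{(2) } \sum b_i c_i = 0, \qquad \text{(3) } \sum b_i \varphi^{-i} = 0. \]
\end{Lem}

\begin{proof}
Write $\sum b_i \mu_i = p e_1^\ast + q e_2^\ast$. Then $\sum b_i c_i = p - 4q$. Evaluating at the vector $(1, \varphi^{-1})$ sends $\mu_i$ to $\varphi^{-i}$, because this is true for $i=0,1$ and both sequences satisfy the same recursion. Therefore
\[ \sum b_i \varphi^{-i} = p + q \varphi^{-1} = (p-4q) + q(4 + \varphi^{-1}). \]
The left hand side has absolute value at most $2 \sum_{i \geq 4} \varphi^{-i} = 2 \varphi^{-2} < 1$. So (1) forces $q=0$ and then $p=0$, which gives (2) and (3). Since $\varphi$ is irrational, (3) also forces $p=q=0$, and the remaining implications follow.
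\end{proof}

We now fix an exceptional cycle $\cC$ on $X_n$.

\begin{Cor}\label{Cor: Return}
Let $t \geq 3$, and let $s$ be a $t$-small step.
\begin{enumerate}
\item If $s$ is $t'$-small for some $t' > t$, then $d_{t'}(s) = d_t(s)$.
\item If $a_{t+1}(s) > 0$, then $s$ is not $t'$-small for any $t' > t$.
\end{enumerate}
\end{Cor}

\begin{proof}
Apply Lemma \ref{Lem: Golden} to the numbers $a_i(s)$ for $t < i \leq t'$. This gives (1). For (2), suppose that $t' > t$ is minimal such that $s$ is $t'$-small. Then all these numbers are nonnegative by Lemma \ref{Lem: Negative}, and the first one is positive. This contradicts condition (3) in Lemma \ref{Lem: Golden}.
\end{proof}

In particular, a step spent at a time $t \geq 4$ is never inner again.

\subsection{Counting inner steps}
In this subsection, we assume that there is a double time $t \geq 4$. Let $t_0$ be the first one, and let $s_0$ be the step spent at time $t_0$. A step is called \emph{late} if it is born after time $t_0$. For an interval $T$ consisting of late steps, we define
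\[ \omega_t(T) = \sum_{i \leq t} a_i(T) \varphi^{t-i}, \quad \text{so that} \quad \omega_t(T) = \varphi \cdot \omega_{t-1}(T) + a_t(T). \]

\begin{Lem}\label{Lem: Late}
Let $T$ be an interval of $\cC$ consisting of late steps.
\begin{enumerate}
\item The interval $T$ is $t$-small if and only if $\omega_t(T) = 0$, and then $d_t(T) = 0$.
\item We have $a_t(T) \leq 1$ for all $t$.
\item If $\omega_t(T) \leq -\varphi$, then $T$ is not $t'$-small for any $t' \geq t$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) is Lemma \ref{Lem: Golden}. For (2), we may assume $t > t_0$. The complement of $T$ contains $s_0$, which is not $(t-1)$-small by Corollary \ref{Cor: Return}. So the complement has $a_t \geq 0$ by Lemma \ref{Lem: Negative}. Part (3) follows from (1) and (2), because $\varphi \cdot (-\varphi) + 1 = -\varphi$.
\end{proof}

A late step is not small at the time of its birth. If it is inner at some time, it must have become small again in between. For a late step $e$ which is inner at some time, we let $\tau(e)$ be the first time $t$ after its birth such that $e$ is $t$-small.

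\begin{Lem}\label{Lem: Injective}
Let $e$ be as above and $\tau = \tau(e)$. Then $e$ is born before time $\tau - 1$, and
\[ a_{\tau-1}(e) = a_\tau(e) = 1, \qquad \omega_{\tau-1}(e) = -\varphi^{-1}. \]
Moreover, different steps have different values of $\tau$.
\end{Lem}

\begin{proof}
At the birth of $e$ we have $\omega = -1$. From then on until time $\tau$, its coefficients are $0$ or $1$ by Lemmas \ref{Lem: Negative} and \ref{Lem: Late}. The value $\omega = -1$ is followed by $-\varphi^{-1}$ if the coefficient is $1$, and otherwise by $-\varphi$, which Lemma \ref{Lem: Late}(3) excludes. The value $-\varphi^{-1}$ is followed by $0$ if the coefficient is $1$, and otherwise by $-1$. This proves the first claims.

Suppose that $\tau(e') = \tau$ for some $e' \neq e$. Let $A$ and $A'$ be the two arcs of $\cC \setminus \{e,e'\}$, where $s_0 \in A'$. For $t \in \{\tau-1, \tau\}$ we have $a_t(A) + a_t(A') = -1$, and $a_t(A') \geq 0$ by Lemma \ref{Lem: Negative}. Hence $a_t(A) < 0$. By the same lemma for $t = \tau - 1$, some step of $A$ is not $(\tau-1)$-small, whereas for $t = \tau$ it says that all of them are. This is a contradiction.
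\end{proof}

We would like to charge $e$ to the time $\tau(e) - 1$, and for this we need that time not to be double. Let us call $e$ \emph{bad} if $\tau(e) - 1$ is double.

\begin{Lem}\label{Lem: Bad}
There are at most $48$ bad steps.
\end{Lem}

\begin{proof}
Let $e$ be bad and $t = \tau(e) - 1$. Then $e$ is not $(t-1)$-small and $a_t(e) = 1$, so $e$ is outer at time $t$. Reversing the cyclic order exchanges the two outer steps. It therefore suffices to show that there are at most $24$ bad steps which come directly after the inner interval $I$ in $\cC_{t-1}$, and we only consider these.

Let $h$ be the last step of $I$ with $d_{t-1}(h) \neq 0$. Then $d_{t-1}(h) = -1$. A step outside of $\cC_3$ has $d_3 = 0$, so $h \in \cC_3$ by Corollary \ref{Cor: Return}(1). Since $|\cC_3| \leq 12$, it is enough to show that each $h$ occurs for at most two bad steps.

We fix $h$, and order $\cC$ linearly, starting with $h$. For $e$, $t$ and $I$ as above, let $f$ be the step born at time $t$ between $I$ and $e$. We make two observations.
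\begin{enumerate}
\item[(a)] No inner interval at a time $t' > t$ contains both $f$ and $e$. Indeed, let $T$ be the interval of $\cC$ from $f$ to $e$. Its other steps are born after time $t$, so it consists of late steps, and $\omega_t(T) = -1 - \varphi^{-1} = -\varphi$. By Lemma \ref{Lem: Late}(3), it is not $(t'-1)$-small. An inner interval containing $f$ and $e$ avoids $s_0$, so it would contain $T \cap \cC_{t'}$, contrary to Remark \ref{Rem: Inner}(1).
\item[(b)] No step $s$ with $h < s \leq e$ has degree $-1$ at a time $t' \geq t$. For $s=e$ this is Lemma \ref{Lem: Late}(1). Every other such step has $d_{t-1}(s) = 0$, and we apply Corollary \ref{Cor: Return}(1).
\end{enumerate}

Now let $e_1$ and $e_2$ be two bad steps with the same $h$, and use the corresponding indices for $t$, $I$ and $f$. By Lemma \ref{Lem: Injective} we may assume $t_1 < t_2$. We claim that $f_1 < f_2$.

The interval $I_2$ contains all steps of $\cC_{t_2-1}$ from $h$ up to the position of $f_2$. So (a) gives $f_2 < e_1$. Since $e_2$ is the successor of $f_2$ in $\cC_{t_2}$, it follows that $h < f_2 < e_2 < e_1$. The step $e_2$ lies in an inner interval $I'$ at some time after $t_2$. By (a), this interval does not contain $f_2$. By (b), its steps of degree $-1$ lie outside of the range $h < s \leq e_1$. So $I'$ extends from $e_2$ beyond $e_1$. Using (a) again, it does not contain $f_1$, and therefore $f_1 < e_2$. As $f_1 \in \cC_{t_2 - 1}$, this proves the claim.

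It follows that $f_1 \in I_2$, so the last step $s$ of $I_2$ satisfies $h < s < f_2$. It has degree $0$ at time $t_2 - 1$ by the choice of $h$, and hence $a_{t_2}(s) = 1$ by Remark \ref{Rem: Inner}(3). By Corollary \ref{Cor: Return}(2), it is never inner again. If there were a third bad step with the same $h$ and $t_3 > t_2$, the claim would give $f_2 < f_3$, and so $s \in I_3$. This is a contradiction.
\end{proof}

\subsection{The maximal length}
We can now determine $\ell(X_n)$ up to a bounded error.

\begin{Theo}\label{Theo: Asymptotics}
For $n \geq 2$, the threefold $X_n$ in the Fibonacci tower satisfies $\rk K_0(X_n) = 2n+6$ and
\[ \tfrac32 n + 5 \leq \ell(X_n) \leq \tfrac32 n + 39. \]
\end{Theo}

\begin{proof}
Let $\cC$ be an exceptional cycle on $X_n$, and let $\delta$ be the number of double times. By Lemma \ref{Lem: Bottom} and Proposition \ref{Pro: Double}, we have $|\cC| \leq 6 + n + \delta$. For the upper bound, it thus suffices to show that $2 \delta \leq n + 65$. This is clear if no time $t \geq 4$ is double, so we may use the notation of the previous subsection.

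The steps spent at the double times $t \geq 4$ are pairwise different, and there are at least $\delta - 3$ of them. We sort them by their time of birth. At most $12$ lie in $\cC_3$, and at most $2$ are born at time $t_0$. The times $t$ with $4 \leq t < t_0$ are not double, and each accounts for at most one birth. At most $48$ of the spent steps are bad, by Lemma \ref{Lem: Bad}. The remaining ones are late and not bad, and by Lemma \ref{Lem: Injective} the map $e \mapsto \tau(e) - 1$ sends them injectively to times after $t_0$ which are not double. Altogether,
\[ \delta - 3 \leq 12 + 2 + 48 + (n - \delta), \]
as required.

For the lower bound, put $m = \lfloor n/2 \rfloor + 1$ and start with the cycle from Lemma \ref{Lem: Bottom} with $j=4$. At each time $t \leq m$ we insert one step $g_t$. For $t=1,2$, we use move (B) to insert $g_t$ directly after $H_2$. For $3 \leq t \leq m$, we use move (A) to insert $g_t$ between the adjacent steps $g_{t-2}$ and $g_{t-1}$. The steps $H_2$ and $H_3$ keep degree $-1$ throughout. The step $J$ ends up with degree $4 + c_1 = 0$. For $t \leq m-2$, the step $g_t$ ends up with degree $-c_t + c_{t+1} + c_{t+2}$, which is $0$ by \eqref{Eq: Recursion}. So the cycle on $X_m$ contains the two disjoint intervals
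\[ (H_2, g_2, g_4, \ldots) \quad \text{and} \quad (\ldots, g_3, g_1, J, H_3), \]
formed with the $g_t$ for $t \leq m-2$. They are separated by $g_{m-1}$ and $g_m$ on one side and by $H_4$, $J'$ and $H_1$ on the other, and together they contain $m-1$ steps of degree $0$.

Applying move (C) to one of these intervals changes the degree of its step farthest from $H_2$, respectively $H_3$. It changes neither the degrees nor the adjacencies in the rest of the two intervals. We can therefore remove that step from the interval and repeat, for $m-1$ moves in total. Since $n - m \leq m-1$, we may use move (C) at all remaining times. By Lemma \ref{Lem: Moves}, this gives an exceptional cycle on $X_n$ with $6 + m + 2(n-m) \geq \frac32 n + 5$ steps.
\end{proof}

\section{Higher dimensions}\label{Sec: Higher}
In this last section, we answer the question from the introduction in all dimensions.

\begin{Lem}\label{Lem: Product}
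For every smooth projective toric variety $X$ and $m \geq 1$, we have $\ell(X \times \PP^m) \leq (m+1) \cdot \ell(X)$.
\end{Lem}

\begin{proof}
Sort the members $L \boxtimes \cO(i)$ of an exceptional collection by the residue of $i$ modulo $m+1$. The line bundle $\cO(i)$ on $\PP^m$ is not immaculate if $m+1$ divides $i$. By the K\"unneth formula, the first factors of the members with a fixed residue therefore form an exceptional collection on $X$.
\end{proof}

\begin{Cor}\label{Cor: All dimensions}
Let $d \geq 1$. Every smooth projective toric variety of dimension $d$ has a full exceptional collection of line bundles if and only if $d \leq 2$. For all $d \geq 3$ and $c > \frac34$, there are infinitely many smooth projective toric varieties $X$ of dimension $d$ with $\ell(X) < c \cdot \rk K_0(X)$.
\end{Cor}

\begin{proof}
Full exceptional collections of line bundles exist on $\PP^1$ by \cite{Beilinson}, and on every smooth projective toric surface by \cite{Hille, HP11}. For $d=3$, the remaining claims follow from Theorems \ref{Theo: Small example} and \ref{Theo: Asymptotics}. For $d>3$, we take products with $\PP^{d-3}$. This multiplies the rank of $K_0$ by $d-2$, so Lemma \ref{Lem: Product} applies.
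\end{proof}

\begin{Rem}
The variety $X_0$ has a full exceptional collection of line bundles by \cite{Orlov}. Hence Theorem \ref{Theo: Small example} also shows that this property can be lost by blowing up an invariant curve in a toric threefold.
\end{Rem}

Our method has two limitations. First, we do not know whether Picard rank $6$ is minimal for a threefold. The minimum is at least $3$ by \cite{CMR}. Second, the canonical class of $X_t$ is positive on the lines in $D_y \simeq \PP^2$, so none of our threefolds is weak Fano. They say nothing about the version of King's conjecture for nef-Fano toric stacks proposed by Borisov and Hua \cite{BH}, which Efimov disproved in high dimension.

\begin{Ques}
Does every smooth toric Fano Deligne--Mumford stack of dimension $3$ have a full exceptional collection of line bundles?
\end{Ques}

\end{document}
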